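\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Bochner--Riesz means for the twisted Laplacian]{Bochner--Riesz means for the twisted Laplacian at the critical index and below $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong, Lee and Ryu found the critical index for almost everywhere convergence of the Bochner--Riesz means of the twisted Laplacian on $L^p(\C^d)$, $p\ge2$. We show that, for $4d/(2d-1)\le p\le\infty$, the means of critical order of an $L^p$ function can diverge almost everywhere. When $p$ is finite and the index is positive, convergence holds on the Lorentz space $L^{p,q}$ if and only if $q\le2$. The remaining endpoint cases are shown to be equivalent to the classical problem on spherical partial Fourier integrals. We also treat $p<2$, and obtain the exact range of indices for $d=1$ and $p\ge13/7$.
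\end{abstract}

\maketitle

\section{Introduction}
The classical Bochner--Riesz means of order $\delta\ge0$ on $\R^n$, $n\ge2$, are
\[
S_t^\delta f(x)=\frac1{(2\pi)^n}\int e^{i\inp x\xi}\Big(1-\frac{|\xi|^2}{t^2}\Big)_+^\delta\widehat f(\xi)\,d\xi .
\]
By a theorem of Carbery--Rubio de Francia--Vega \cite{CRV}, they converge almost everywhere (a.e.) as $t\to\infty$ for $f\in L^p$, $2\le p<\infty$, if
\[
\delta>\delta(p,n):=\max\Big(0,\ n\Big(\frac12-\frac1p\Big)-\frac12\Big).
\]
For $\delta=\delta(p,n)>0$, Lee--Seeger \cite{LS} showed that the right Lorentz space is $L^{p,1}$. The case $\delta=0$, $2\le p<2n/(n-1)$ is a long-standing open problem. For $1\le p<2$, convergence holds if $\delta>(n-1)(1/p-1/2)$ (Stein \cite{St}), and Tao \cite{Ta} showed that $\delta\ge(2n-1)/(2p)-n/2$ is necessary. In the plane, Li--Wu \cite[Theorem 1.3]{LW} proved that $\sup_t|S^\delta_t f|$ is bounded on $L^p$ for all $\delta>0$ when $5/3\le p\le2$.

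This paper deals with the same questions for the twisted Laplacian
\[
\CL=-\sum_{j=1}^d\Big(\big(\partial_{x_j}-\tfrac i2y_j\big)^2+\big(\partial_{y_j}+\tfrac i2x_j\big)^2\Big),\qquad z=x+iy\in\C^d .
\]

\subsection*{Bochner--Riesz means associated with $\CL$}
The spectrum of $\CL$ consists of the eigenvalues $\mu\in2\N_0+d$. Writing $\CP_\mu$ for the spectral projections, we put
\[
S_t^\delta(\CL)f=\sum_{\mu\le t^2}\Big(1-\frac\mu{t^2}\Big)^\delta\CP_\mu f,\qquad S_*^\delta(\CL)f=\sup_{t>0}|S_t^\delta(\CL)f| .
\]
See \cite{JLR2} and its references for convergence in norm. We ask for which $p$ and $\delta$
\begin{equation}\label{ae}
\lim_{t\to\infty}S_t^\delta(\CL)f=f\quad\text{a.e.\ for every } f\in L^p(\C^d).
\end{equation}
Thangavelu \cite{Th} obtained \eqref{ae} for $\delta>d-1/3$, and for $\delta>d-1/2$ if $p>4/3$. Following work of Chen--Duong--He--Lee--Yan \cite{CDHLY} on the Hermite operator, Jeong--Lee--Ryu \cite[Theorem 1.1]{JLR} proved for $2\le p\le\infty$ that \eqref{ae} holds if $\delta>\delta(p,2d)/2$ and fails if $\delta<\delta(p,2d)/2$. They left the critical index open. Set
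\[
p_d=4d/(2d-1),
\]
so that $\delta(p,2d)>0$ exactly when $p>p_d$.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $p_d\le p\le\infty$. Then \eqref{ae} holds if and only if $\delta>\delta(p,2d)/2$. For $\delta=\delta(p,2d)/2$ there is a smooth $f\in L^p(\C^d)$, vanishing at infinity, such that
\begin{equation}\label{div}
\limsup_{t\to\infty}|S_t^\delta(\CL)f(z)|=\infty\quad\text{for a.e.\ } z\in\C^d .
\end{equation}
\end{thm}

Convergence at the critical index does hold on a smaller space. The threshold for the second Lorentz exponent is $2$, rather than the value $1$ of the classical case.

\begin{thm}\label{thm:lor}
Let $p_d<p<\infty$, $\delta=\delta(p,2d)/2$ and $0<q\le\infty$. Then $S_t^\delta(\CL)f\to f$ a.e.\ for every $f\in L^{p,q}(\C^d)$ if and only if $q\le2$. Moreover, \eqref{div} holds for some $f\in\bigcap_{q>2}L^{p,q}(\C^d)$.
\end{thm}

For $p\ge2$ this leaves only $\delta=0$, $2\le p<p_d$. We do not decide this case, but we show that it is the classical open problem.

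\begin{thm}\label{thm:equiv}
Let $1\le p<\infty$ and $\delta\ge0$. The following are equivalent.
\begin{enumerate}
\item[$(a)$] $S_t^\delta(\CL)f\to f$ a.e.\ for every compactly supported $f\in L^p(\C^d)$.
\item[$(b)$] $S_t^\delta f\to f$ a.e.\ for every compactly supported $f\in L^p(\R^{2d})$.
\end{enumerate}
If $\delta=0$ and $2\le p<p_d$, both are equivalent to \eqref{ae}.
\end{thm}

The comparison also leads to results on the whole of $L^p$ for $p<2$. They improve those of \cite{Th}, and for $d=1$ they extend the sharp range below $p=2$.

\begin{thm}\label{thm:low}
Let $1\le p<2$. Then \eqref{ae} holds if $\delta>(2d-1)(1/p-1/2)$, and fails if $\delta=0$ or $\delta<(4d-1)/(2p)-d$. If $d=1$ and $13/7\le p<2$, then \eqref{ae} holds if and only if $\delta>0$.
\end{thm}

\subsection*{Maximal estimate on a weighted $L^2$ space}
Let $\Psi_\alpha(z)=(1+|z|)^{-\alpha}$. According to \cite[Theorem 1.2 and Remark 1]{JLR}, $S_*^\delta(\CL)$ is bounded on $L^2(\Psi_\alpha)$, $\alpha\ge0$, if $\delta>\max\{(\alpha-1)/4,0\}$, and unbounded if $\delta<(\alpha-1)/4$. The positive part of Theorem \ref{thm:lor} comes from the endpoint estimate.

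\begin{thm}\label{thm:max}
Let $\alpha>1$ and $\delta=(\alpha-1)/4$. Then
\[
\|S_*^\delta(\CL)f\|_{L^2(\Psi_\alpha)}\le C\|f\|_{L^2(\Psi_\alpha)},
\]
and $S_t^\delta(\CL)f\to f$ a.e.\ for every $f\in L^2(\Psi_\alpha)$.
\end{thm}

We also obtain the endpoint case of \cite[Corollary 1.3]{JLR}.

\begin{coro}\label{cor}
Let $\beta\ge0$, $2\le p\le\infty$ and $2\delta=\beta+2d(\frac12-\frac1p)-\frac12>0$. Then $S_t^\delta(\CL)f\to f$ a.e.\ for all $f$ with $\Psi_\beta f\in L^p$ if and only if $p=2$.
\end{coro}

\subsubsection*{Our approach}
Weighted $L^2$ estimates were brought into this subject in \cite{CRV}. Like \cite{CDHLY}, we combine a trace lemma with finite speed of propagation. Our aim is a localization estimate in the spirit of Carbery--Soria \cite{CS}, and we obtain it without loss from a pointwise bound.

For divergence we superpose functions living on very sparse annuli, as in \cite{JLR}. The building blocks used there are radial and lie in the scope of Theorem \ref{thm:max} once their coefficients are square summable. We use instead blocks whose projections concentrate near a Besicovitch set, which makes $\ell^q$ coefficients admissible for every $q>2$. The use of such sets goes back to Fefferman \cite{Fe}. Our use is closest to the counterexample of Beckner--Carbery--Semmes--Soria \cite{BCSS} for the Fourier extension operator.

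Norm inequalities can be transplanted from $\CL$ to the Laplacian by Kenig--Stanton--Tomas \cite{KST}. Theorem \ref{thm:equiv} goes in both directions. It rests on Buchholz's expansion of Laguerre functions in Bessel functions \cite{Bu}.

\subsection*{Organization}
Section \ref{sec:pre} collects facts about $\CP_\mu$. Theorem \ref{thm:max} is proved in Section \ref{sec:max}. Section \ref{sec:div} contains the counterexample and the proofs of Theorems \ref{thm:main}, \ref{thm:lor} and Corollary \ref{cor}. Theorems \ref{thm:equiv} and \ref{thm:low} are proved in Sections \ref{sec:eq} and \ref{sec:low}.

\subsection*{Notation}
From now on $n=2d$ and $\C^d=\R^n$, with real inner product $\inp\cdot\cdot$. Multiplication by $i$ is denoted by $J$, and $\omega(z,w)=\frac12\inp{Jz}w$. We write $\B(M)=\{|z|<M\}$, $\mathbb A_0=\B(1)$ and $\mathbb A_j=\B(2^j)\setminus\B(2^{j-1})$ for $j\ge1$. Implicit constants may depend on $d,p,q,\delta$.

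\section{Preliminaries}\label{sec:pre}

\subsection{The spectral projections}
For $\mu=2k+d$ the kernel of $\CP_\mu$ is (see \cite[Chapters 1--2]{Th})
\begin{equation}\label{ker}
\CP_\mu(z,w)=(2\pi)^{-d}\varphi_k(z-w)e^{i\omega(z,w)},\qquad \varphi_k(\zeta)=L_k^{d-1}(|\zeta|^2/2)e^{-|\zeta|^2/4},
\end{equation}
where $L_k^a$ is the Laguerre polynomial. Hence $\CP_\mu$ commutes with the twisted translations $\tau_vf(z)=e^{i\omega(z,v)}f(z-v)$. Also $\|\CP_\mu\|_{2\to\infty}\lesssim\mu^{(d-1)/2}$, and therefore
\begin{equation}\label{smooth}
\|\CP_\mu f\|_\infty=O(\mu^{-A})\quad\text{for all } A>0,\text{ if } f\in C_c^\infty .
\end{equation}
In particular $S_t^\delta(\CL)f\to f$ uniformly for such $f$.

Cauchy's estimate on $|s|=1/2$ for the generating function
\[
\sum_k\varphi_k(\zeta)s^k=(1-s)^{-d}\exp\Big(-\frac{|\zeta|^2}4\,\frac{1+s}{1-s}\Big)
\]
gives $|\varphi_k(\zeta)|\le2^\mu e^{-|\zeta|^2/12}$. So $\CP_\mu$ is defined on all the function spaces considered here, and
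\begin{equation}\label{gauss}
|\CP_\mu(z,w)|\le e^{-|z-w|^2/18}\qquad\text{if } |z-w|\ge6\sqrt\mu .
\end{equation}

We need two results from \cite{JLR}. The first is the trace lemma \cite[Lemma 2.1]{JLR}, applied to $\CP_\mu f$:
\begin{equation}\label{trace}
\int_{\B(M)}|\CP_\mu f|^2\lesssim M\mu^{-1/2}\|\CP_\mu f\|_2^2,\qquad M\ge1 .
\end{equation}
The second is the pointwise inequality \cite[(5.5)]{JLR}:
\begin{equation}\label{limit}
|\CP_\mu f(z)|\lesssim\mu^\delta S_*^\delta(\CL)f(z),\qquad\delta\ge0 .
\end{equation}

\subsection{Kernel asymptotics}
For $\lambda=\sqrt\mu$ let $\Omega_\lambda=\{3\lambda/4<|w|<5\lambda/4\}$.

\begin{lemma}\label{lem:asy}
Let $\lambda$ be large, $w\in\Omega_\lambda$ and $|z|\le1$. Then
\[
\CP_\mu(w,z)=\lambda^{-1}\sum_\pm c_\pm(w)e^{i(\inp{\xi_\pm(w)}z+q_\pm(w,z))}+O(\lambda^{-2}).
\]
Here $|c_\pm|\sim1$, $|\xi_\pm|=\lambda$ and $|\xi_+-\xi_-|\ge\lambda$. The functions $q_\pm$ are real, $|q_\pm|\le C_0|z|^2$ and $|\nabla_zq_\pm|\le C_0$, where $C_0$ depends only on $d$.
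\end{lemma}

\begin{proof}
For $1/2\le|\zeta|/\lambda\le3/2$, the Plancherel--Rotach formula (\cite[Theorem 8.22.8]{Sz}, \cite[Lemma 1.5.3]{Th}) reads
\[
\varphi_k(\zeta)=(-1)^k\lambda^{-1}b(|\zeta|/\lambda)\cos\big(\lambda^2\Theta(|\zeta|/\lambda)+\pi/4\big)+O(\lambda^{-2}).
\]
Here $b$ is smooth and positive, and $\Theta(2\cos\vartheta)=\frac12\sin2\vartheta-\vartheta$, so that $\Theta'(s)=(1-s^2/4)^{1/2}$. Take $\zeta=w-z$ and replace $b(|\zeta|/\lambda)$ by $b(|w|/\lambda)$, at a cost of $O(\lambda^{-2})$. Then expand $\lambda^2\Theta(|w-z|/\lambda)$, whose Hessian in $z$ is $O(1)$, to first order at $z=0$. By \eqref{ker} this gives the formula with
\[
\xi_\pm(w)=\mp\big(\lambda^2-|w|^2/4\big)^{1/2}\frac w{|w|}+\frac12Jw .
\]
The claims about $\xi_\pm$ follow because $Jw\perp w$.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

\subsection{A pointwise estimate}
For $R\ge1$ define
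\[
\mathfrak G_Rg(z)=\Big(\sum_\mu(R+\sqrt\mu)\,|\CP_\mu g(z)|^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:pt}
Let $\delta\ge0$ and $M,R\ge1$, and let $g\in L^2$ vanish on $\B(M+R)$. Then
\begin{align}
|S_t^\delta(\CL)g(z)|&\lesssim(tR)^{-\delta}R^{-1/2}\,\mathfrak G_Rg(z),\qquad z\in\B(M),\ t>0,\label{pt1}\\
\|\mathfrak G_Rg\|_{L^2(\B(M))}^2&\lesssim M\|g\|_2^2.\label{pt2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $t\ge1$, since otherwise $S_t^\delta(\CL)=0$. Let $m_t(\lambda)=(1-\lambda^2/t^2)^\delta$ for $|\lambda|\le t$, and $m_t(\lambda)=0$ for $|\lambda|>t$. Take an even Schwartz function $\psi$ with $\widehat\psi$ supported in $(-1,1)$ and equal to $1$ near $0$, and put $\psi_R=R\psi(R\,\cdot)$. We claim that
\begin{equation}\label{mult}
|m_t-m_t*\psi_R|(\lambda)\lesssim(tR)^{-\delta}(1+R|\lambda-t|)^{-2},\qquad\lambda\ge0 .
\end{equation}
By scaling it is enough to take $t=1$, $R\ge1$. Away from the origin,
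\[
\widehat{m_1}(s)=c|s|^{-\delta-1/2}J_{\delta+1/2}(|s|)=\sum_\pm e^{\pm is}\sigma_\pm(s)
\]
with symbols $\sigma_\pm$ of order $-\delta-1$. The Fourier transform $\widehat{m_1}(s)(1-\widehat\psi(s/R))$ of $m_1-m_1*\psi_R$ is supported in $|s|\gtrsim R$. Two integrations by parts therefore give the bound $R^{-\delta}(R|\lambda-1|)^{-2}$. The bound $R^{-\delta}$ follows by taking absolute values if $\delta>0$, and is trivial if $\delta=0$. This proves \eqref{mult}.

The wave equation for $\CL$ has unit speed of propagation, so $\cos(s\sqrt\CL)g=0$ on $\B(M)$ for $|s|\le R$. By Fourier inversion, $(m_t*\psi_R)(\sqrt\CL)g=0$ on $\B(M)$. This holds at every point, because the eigenfunction expansion of this function converges uniformly. Thus, for $z\in\B(M)$,
\[
|S_t^\delta(\CL)g(z)|\lesssim(tR)^{-\delta}\sum_\mu(1+R|\sqrt\mu-t|)^{-2}|\CP_\mu g(z)| .
\]
An interval $[x,x+1/R]$, $x\ge0$, contains $O(1+x/R)$ of the numbers $\sqrt\mu$. Hence
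\[
\sum_\mu(1+R|\sqrt\mu-t|)^{-4}(R+\sqrt\mu)^{-1}\lesssim R^{-1},
\]
and \eqref{pt1} follows from the Cauchy--Schwarz inequality.

In \eqref{pt2}, the terms with $\sqrt\mu\ge R/6$ contribute $O(M\sum_\mu\|\CP_\mu g\|_2^2)=O(M\|g\|_2^2)$ by \eqref{trace}. There are $O(R^2)$ other terms. For each of them, \eqref{gauss} and Young's inequality give $\|\CP_\mu g\|_{L^2(\B(M))}\lesssim R^{-2}\|g\|_2$, so together they contribute $O(\|g\|_2^2)$.
\end{proof}

\subsection{Functions supported far away}\label{sec:far}
Fix $l\in\N_0$, and suppose that $f$ vanishes on $\B(2^{l+2})$. For $j\ge l+3$ put $f_j=\chi_{\mathbb A_j}f$ and $R_j=2^{j-2}$. If $z\in\B(2^l)$ and $w\in\mathbb A_j$, then
\[
\max\{R_j,3|w|/4\}\le|z-w|\le5R_j ,
\]
and Lemma \ref{lem:pt} applies to $f_j$ with $M=2^l$, $R=R_j$. If $|m|\le1$ and $m=0$ on $(t^2,\infty)$, then \eqref{gauss} gives
\begin{equation}\label{tail}
\Big|m(\CL)\sum_{R_j\ge6t}f_j(z)\Big|\lesssim\int_{|w|\ge t}e^{-|w|^2/40}|f(w)|\,dw,\qquad z\in\B(2^l),
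\end{equation}
since at most $t^2\le|w|^2$ eigenvalues are involved. Consequently, on $\B(2^l)$,
\begin{equation}\label{far}
|S_t^\delta(\CL)f|\lesssim\sum_{R_j<6t}\Big(\frac{R_j}t\Big)^\delta R_j^{-2\delta-1/2}\,\mathfrak G_{R_j}f_j+\int e^{-|w|^2/40}|f(w)|\,dw .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Here $\delta>0$ and $\alpha=1+4\delta$. Suppose first that $f$ vanishes on $\B(2^{l+2})$. The sum in \eqref{far} is $O\big((\sum_jR_j^{-\alpha}(\mathfrak G_{R_j}f_j)^2)^{1/2}\big)$, uniformly in $t$. The integral is $O(2^{-dl}\|f\|_{L^2(\Psi_\alpha)})$. So \eqref{pt2} gives
\[
\int_{\B(2^l)}|S_*^\delta(\CL)f|^2\lesssim2^l\|f\|_{L^2(\Psi_\alpha)}^2 .
\]
For general $f$ we apply this to the part of $f$ outside $\B(2^{l+2})$. For the part inside we use the $L^2$ boundedness of $S_*^\delta(\CL)$, which is the case $\alpha=0$ of \cite[Theorem 1.2]{JLR}. We get
\[
\sum_{l\ge0}2^{-\alpha l}\int_{\mathbb A_l}|S_*^\delta(\CL)f|^2\lesssim\sum_{l\ge0}2^{-\alpha l}\Big(\int_{\B(2^{l+2})}|f|^2+2^l\|f\|^2_{L^2(\Psi_\alpha)}\Big)\lesssim\|f\|^2_{L^2(\Psi_\alpha)},
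\]
because $\alpha>1$. Convergence a.e.\ follows from the density of $C_c^\infty$.
\end{proof}

The case $\delta=0$ of \eqref{far} gives a localization principle.

\begin{prop}\label{prop:loc}
Let $2\le p<p_d$. If $f\in L^p$ vanishes on $\B(2^{l+2})$, then $S_t^0(\CL)f\to0$ a.e.\ on $\B(2^l)$.
\end{prop}

\begin{proof}
We have $\|f_j\|_2\lesssim R_j^{n(1/2-1/p)}\|f\|_p$ and $n(1/2-1/p)<1/2$. So \eqref{far} and \eqref{pt2} yield $\|S_*^0(\CL)f\|_{L^2(\B(2^l))}\le C_l\|f\|_p$. Now approximate $f$ by test functions supported outside $\B(2^{l+2})$.
\end{proof}

\section{Divergence at the critical index}\label{sec:div}

All the negative results for $p>2$ come from one construction.

\begin{prop}\label{prop:div}
Let $\delta\ge0$. There are numbers $\lambda_j\ge1$ with $\lambda_{j+1}\ge100\lambda_j$, a sequence $(a_j)\in\bigcap_{q>2}\ell^q$, and a smooth function $F$ such that
\begin{equation}\label{size}
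|F|\le\sum_ja_j\lambda_j^{2\delta-\frac{n-1}2}\chi_{\{\lambda_j/2\le|w|\le2\lambda_j\}}
\end{equation}
and $\limsup_{\mu\to\infty}\mu^{-\delta}|\CP_\mu F(z)|=\infty$ for a.e.\ $z$.
\end{prop}

By \eqref{limit}, and since $S_t^\delta(\CL)F(z)$ is locally bounded in $t$, this $F$ satisfies \eqref{div}.

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:lor} and Corollary \ref{cor}]
The cases $\delta\ne\delta(p,2d)/2$ of Theorem \ref{thm:main} are \cite[Theorem 1.1]{JLR}. Let $p\ge p_d$ and $\delta=\delta(p,2d)/2$, so that $2\delta-(n-1)/2=-n/p$. By \eqref{size}, $F$ vanishes at infinity. If $p<\infty$, then $|F|$ is at most the radially decreasing function $\sum_ja_j\lambda_j^{-n/p}\chi_{\{|w|\le2\lambda_j\}}$. Hence, for $2<q<\infty$,
\[
\|F\|_{L^{p,q}}^q\lesssim\sum_l\Big(\sum_{j\ge l}100^{-(j-l)n/p}a_j\Big)^q\lesssim\sum_ja_j^q<\infty .
\]
Taking $q=p>2$ shows that $F\in L^p$. This proves Theorem \ref{thm:main} and the negative part of Theorem \ref{thm:lor}.

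For the positive part, note that $\alpha=1+4\delta=n(1-2/p)$. The Hardy--Littlewood rearrangement inequality gives
\[
\int|f|^2|z|^{-\alpha}dz\lesssim\int_0^\infty f^*(s)^2s^{2/p-1}ds\sim\|f\|_{L^{p,2}}^2 .
\]
So $L^{p,q}\subset L^2(\Psi_\alpha)$ for $q\le2$, and Theorem \ref{thm:max} applies.

In Corollary \ref{cor}, the case $p=2$ is Theorem \ref{thm:max} with $\alpha=2\beta$. If $p>2$, then \eqref{size} shows that $\Psi_\beta|F|\lesssim a_j\lambda_j^{-n/p}$ on the $j$th annulus, so $\Psi_\beta F\in L^p$.
\end{proof}

The building blocks for $F$ are supplied by the next lemma. It is essential that $\sigma$ does not depend on $\mu$.

\begin{lemma}\label{lem:block}
Let $r>2$ and $K\ge1$. There is $\sigma>0$ with the following property. For every sufficiently large eigenvalue $\mu=\lambda^2$ there are $f\in C_c^\infty(\Omega_\lambda)$ with $|f|\le1$, and a measurable set $E\subset\B(1)$ with $|E|\ge\sigma$, such that
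\[
|\CP_\mu f|\ge(K/|E|)^{1/r}\lambda^{(n-1)/2}\quad\text{on } E .
\]
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{prop:div}]
The construction proceeds in stages $m=1,2,\dots$, each of which adds finitely many indices $j$. Put
\[
r_m=2+\tfrac1m,\quad V_m=|\B(m+1)|,\quad L_m=V_m\log(2^mV_m),\quad K_m=2^mm^3(L_m+V_m).
\]
Suppose that we are in stage $m$, and that $F_l\in C_c^\infty$ has been defined for $l<j$. Let $G$ be the part of $\B(m)$ not covered by the sets $E_l+v_l$ chosen so far in this stage.

Choose an eigenvalue $\mu_j=\lambda_j^2$ so large that Lemma \ref{lem:block} applies with $(r_m,K_m)$, that $\lambda_j\ge100\max\{\lambda_{j-1},m+1\}$ (with $\lambda_0=1$), and that
\begin{equation}\label{past}
\Big\|\CP_{\mu_j}\sum_{l<j}F_l\Big\|_\infty\le1 .
\end{equation}
This is possible by \eqref{smooth}. Let $f_j$ and $E_j$ be given by the lemma. Since
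\[
\int_{\B(m+1)}|G\cap(E_j+v)|\,dv=|G||E_j|,
\]
there is $v_j\in\B(m+1)$ with $|G\cap(E_j+v_j)|\ge|G||E_j|/V_m$. Define
\[
a_j=m(|E_j|/K_m)^{1/r_m},\qquad F_j=a_j\lambda_j^{2\delta-\frac{n-1}2}\tau_{v_j}f_j .
\]
Then $F_j$ is supported in $\{\lambda_j/2\le|w|\le2\lambda_j\}$, and
\begin{equation}\label{present}
|\CP_{\mu_j}F_j|\ge m\mu_j^\delta\quad\text{on } E_j+v_j .
\end{equation}

The stage ends as soon as the sum of its $|E_j|$ reaches $L_m$. This takes finitely many steps, because $|E_j|\ge\sigma(r_m,K_m)$. At that point the sum is at most $L_m+V_m$, so
\[
\sum_{j\text{ in stage }m}a_j^{r_m}\le2^{-m}.
\]
The part of $\B(m)$ left uncovered has measure at most $V_me^{-L_m/V_m}=2^{-m}$.

Let $F=\sum_jF_j$. The sum is locally finite and \eqref{size} holds. Since $a_j\le1$ and $r_m\to2$, we have $(a_j)\in\ell^q$ for all $q>2$.

Let $j$ belong to stage $m$ and $z\in E_j+v_j$, so that $|z|\le\lambda_j$. If $l>j$ and $F_l(w)\neq0$, then $|z-w|\ge|w|/2\ge25\lambda_j$ and $|F_l(w)|\lesssim|w|^{2\delta}$. By \eqref{gauss},
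\[
\Big|\CP_{\mu_j}\sum_{l>j}F_l(z)\Big|\lesssim\int|w|^{2\delta}e^{-|w|^2/72}dw\lesssim1 .
\]
Together with \eqref{past} and \eqref{present}, this gives $|\CP_{\mu_j}F(z)|\ge m\mu_j^\delta-C$. By the Borel--Cantelli lemma, a.e.\ $z$ is covered in all but finitely many stages. The proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
Fix $\rho\in(0,1)$ with $C_0\rho^2\le1/10$. By Besicovitch's theorem \cite[Chapter 11]{Ma} and a dilation, there are $\ell>0$ and a compact null set $\mathcal K\subset\B(\rho/2)$ which contains a segment $\{x_\theta+s\theta:|s|\le\ell\}$ for every $\theta\in\mathbb S^{n-1}$. These objects depend only on $d$.

Let $\ep>0$, to be fixed in terms of $d,r,K$ at the end. Choose $\eta\in(0,\rho/2)$ so that the $\eta$-neighborhood $U$ of $\mathcal K$ has measure at most $\ep$. Below, $\lambda$ is large in terms of $\eta$. The constant $c$ and the implicit constants depend only on $d$.

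The tubes
\[
T_\theta=\{x_\theta+s\theta+y:\ |s|<\ell,\ y\perp\theta,\ |y|<\eta\}
\]
lie in $U\subset\B(\rho)$. Take $\chi_\theta\in C_c^\infty(T_\theta)$ with $0\le\chi_\theta\le1$, $\int\chi_\theta\sim\eta^{n-1}$ and $|\nabla\chi_\theta|\lesssim\eta^{-1}$. Set $u_\theta(z)=\chi_\theta(z)e^{-i\lambda\inp\theta z}$.

\emph{Step 1: a single tube.} We claim that
\begin{equation}\label{tube}
|\CP_\mu u_\theta(w)|\gtrsim\lambda^{-1}\eta^{n-1}\qquad\text{if } w\in\Omega_\lambda\text{ and }|\xi_+(w)-\lambda\theta|\le(10\eta)^{-1}.
\end{equation}
Put $v=\xi_+(w)-\lambda\theta$. As $|\xi_+|=\lambda$, we have $\inp v\theta=-|v|^2/(2\lambda)$. Thus, for $z\in T_\theta$,
\[
|\inp v{z-x_\theta}+q_+(w,z)|\le\frac{\ell}{200\eta^2\lambda}+\frac1{10}+\frac1{10}\le\frac12 .
\]
So the $+$ term of Lemma \ref{lem:asy} contributes at least a constant times $\lambda^{-1}\int\chi_\theta$ in absolute value. For the $-$ term we have $|\xi_-(w)-\lambda\theta|\ge\lambda/2$. One integration by parts, with amplitude $\chi_\theta e^{iq_-}$, shows that it contributes $O(\eta^{-1}\lambda^{-2})$. The error term contributes $O(\lambda^{-2})$. This proves \eqref{tube}.

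\emph{Step 2: random signs.} Let $\Sigma$ be a maximal $(10\lambda\eta)^{-1}$-separated subset of $\mathbb S^{n-1}$, so that $\#\Sigma\lesssim(\lambda\eta)^{n-1}$. With independent random signs $\epsilon_\theta$, put
\[
u=\lambda^{-\frac{n-1}2}\eta^{-(n-1)}\sum_{\theta\in\Sigma}\epsilon_\theta u_\theta .
\]
For every $w\in\Omega_\lambda$, \eqref{tube} applies to some $\theta\in\Sigma$. Khintchine's inequality then gives
\[
\mathbb E\,\|\CP_\mu u\|_{L^1(\Omega_\lambda)}\gtrsim\lambda^n\lambda^{-\frac{n-1}2}\lambda^{-1}=\lambda^{\frac{n-1}2}.
\]
The function $\mathbb E|u|^2=\lambda^{-(n-1)}\eta^{-2(n-1)}\sum_\theta\chi_\theta^2$ has integral $O(1)$ and supremum $O(\eta^{-(n-1)})$. By Khintchine's inequality again,
\[
\mathbb E\big(\|u\|_2+\eta^{\frac{n-1}4}\|u\|_4\big)\lesssim1 .
\]
Comparing the two expectations, choosing the signs and normalizing, we obtain a function $u$ supported in $U$ with
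\[
\|u\|_2+\eta^{\frac{n-1}4}\|u\|_4=1,\qquad\|\CP_\mu u\|_{L^1(\Omega_\lambda)}>c\lambda^{\frac{n-1}2}.
\]
By duality there is $f\in C_c^\infty(\Omega_\lambda)$ with $|f|\le1$ and $|\int f\,\overline{\CP_\mu u}|\ge c\lambda^{(n-1)/2}$. Let $h=\lambda^{-(n-1)/2}|\CP_\mu f|$. Self-adjointness of $\CP_\mu$ and \eqref{trace} give, respectively,
\[
\int_Uh|u|\ge c,\qquad\|h\|_{L^2(U)}\lesssim\lambda^{-\frac{n-1}2}\lambda^{-\frac12}\|f\|_2\lesssim1 .
\]

\emph{Step 3: a level set.} By the inequalities of H\"older and Chebyshev,
\[
\int_{U\cap\{h>H\}}h|u|\le\|h\|_{L^2(U)}\|u\|_4\,|U\cap\{h>H\}|^{1/4}\lesssim\eta^{-\frac{n-1}4}H^{-1/2}.
\]
Fix $H=H(d,\eta)$ so that the left side is at most $c/2$. Since $\|u\|_2\le1$, it follows that $\int_{U\cap\{h\le H\}}h^2\ge c^2/4$.

If $|U\cap\{h>s\}|<Ks^{-r}$ held for all $s\in(0,H]$, we would get
\[
\frac{c^2}4\le\int_0^\infty2s\min\{\ep,Ks^{-r}\}\,ds=\frac r{r-2}\,\ep^{1-2/r}K^{2/r}.
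\]
As $r>2$, we can fix $\ep$ so that this is false. Hence, for some $s\le H$, the set $E=U\cap\{h>s\}$ satisfies $|E|\ge Ks^{-r}$. Then $h\ge(K/|E|)^{1/r}$ on $E$, and $|E|\ge\sigma:=KH^{-r}$.
\end{proof}

\section{Comparison with the classical means}\label{sec:eq}

\subsection{Ces\`aro means}
Let $A_l^\delta=\binom{l+\delta}l$ for $l\in\N_0$, and
\[
C_N^\delta f=\frac1{A_N^\delta}\sum_{k=0}^NA_{N-k}^\delta\CP_{2k+d}f .
\]
With $x=(t^2-d)/2$ we have $S_t^\delta(\CL)f=(1-d/t^2)^\delta\sum_{k\le x}(1-k/x)^\delta\CP_{2k+d}f$. By M.~Riesz's equivalence theorem \cite[\S5.16]{Ha}, at any point $z$ the means $S_t^\delta(\CL)f(z)$ converge if and only if $C_N^\delta f(z)$ do, and the limits agree.

Set $a=d+\delta$ and $\lambda_N=(2N+a+1)^{1/2}$. Since $\sum_kA_{N-k}^\delta L_k^{d-1}=L_N^a$, the kernel of $C_N^\delta$ is $k_N(z-w)e^{i\omega(z,w)}$, where
\[
k_N(\zeta)=(2\pi)^{-d}(A_N^\delta)^{-1}L_N^a(|\zeta|^2/2)e^{-|\zeta|^2/4}.
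\]
The convolution kernel of $S_t^\delta$ is
\[
K_t^\delta(\zeta)=(2\pi)^{-d}2^\delta\Gamma(\delta+1)\,t^{2d}b_{d+\delta}(t|\zeta|),\qquad b_\nu(y)=y^{-\nu}J_\nu(y).
\]
Stirling's formula shows that $c_N:=k_N(0)/K_{\lambda_N}^\delta(0)\to1$. We need Buchholz's expansion with an error bound.

\begin{lemma}\label{lem:buch}
There are polynomials $Q_m$ on $\R^n$, $m\ge1$, independent of $N$, with $Q_m(0)=0$ and $\deg Q_m\le4m$, such that for every $M\in\N$ and $|\zeta|\le\lambda_N^{1/3}$,
\[
\Big|k_N(\zeta)-c_NK_{\lambda_N}^\delta(\zeta)-c_N\sum_{m=1}^MQ_m(\zeta)K_{\lambda_N}^{\delta+m}(\zeta)\Big|\le C_M\lambda_N^{2d}\Big(\frac{(1+|\zeta|)^3}{\lambda_N}\Big)^{M+1}.
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_N$ and $r=|\zeta|$. By Laguerre's equation, $v(r)=b_a(0)k_N(\zeta)/k_N(0)$ is annihilated by
\[
\mathcal D=\partial_r^2+(2a+1)r^{-1}\partial_r+\lambda^2-r^2/4 .
\]
The functions $w_m(r)=b_{a+m}(\lambda r)$ satisfy
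\[
w_m''+(2a+2m+1)r^{-1}w_m'+\lambda^2w_m=0,\qquad rw_m'=w_{m-1}-2(a+m)w_m .
\]
It follows that $\mathcal D(gw_m)=(X_mg)w_{m-1}+(Y_mg)w_m$ for even polynomials $g$, where the linear maps $X_m,Y_m$ are given by
\[
X_mr^j=2(j-m)r^{j-2},\qquad Y_mr^j=(j-2m)(j-2m-2a)r^{j-2}-r^{j+2}/4 .
\]
Put $g_0=1$, so that $X_0g_0=0$. Suppose that $g_m$ is an even polynomial of degree at most $4m$ which is divisible by $r^{2m}$. Then $Y_mg_m$ is also divisible by $r^{2m}$, and has degree at most $4m+2$. So $X_{m+1}g_{m+1}=-Y_mg_m$ has a solution $g_{m+1}$ with the same properties for $m+1$.

Let $e=v-\sum_{m=0}^Mg_mw_m$. Then $e(0)=e'(0)=0$ and $\mathcal De=-(Y_Mg_M)w_M$. Since $|w_M|\lesssim(\lambda r)^{-M}$,
\[
|\mathcal De|\le C_M\lambda^{-M}(1+r)^{3M+2}.
\]
The energy $\mathcal E=(e'^2+\lambda^2e^2)^{1/2}$ satisfies
\[
\tfrac12(\mathcal E^2)'=e'\Big(-\frac{2a+1}re'+\frac{r^2}4e+\mathcal De\Big)\le\mathcal E\Big(\frac{r^2}{4\lambda}\mathcal E+|\mathcal De|\Big).
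\]
Gronwall's inequality gives $\lambda|e(r)|\le e^{r^3/(12\lambda)}\int_0^r|\mathcal De|$. Multiplying by $k_N(0)/b_a(0)\sim\lambda^{2d}$, we get the lemma with $Q_m(\zeta)$ a constant multiple of $g_m(|\zeta|)$.
\end{proof}

\subsection{Multiplying a kernel by a smooth factor}
We use the following consequence of Banach's continuity principle and Nikishin's theorem \cite[Chapter VI]{GR}. Let $B$ be a ball and $1\le p<\infty$. Let $T_*$ be the maximal operator of countably many bounded linear operators on $L^p(B)$, and assume $T_*g<\infty$ a.e.\ for every $g\in L^p(B)$. Then there are sets $B'\subset B$, with $|B\setminus B'|$ arbitrarily small, such that
\begin{equation}\label{nik}
|\{z\in B':T_*g(z)>s\}|\le C_{B'}(\|g\|_p/s)^{\min\{p,2\}},\qquad g\in L^p(B),\ s>0.
\end{equation}
This applies to $\sup_t|S^\delta_tg|$, since $S_t^\delta g(z)$ is continuous in $t$.

\begin{lemma}\label{lem:mult}
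Let $1\le p<\infty$, and let $T_\nu$ be one of the families $S_t^\delta$ or $C_N^\delta$. Suppose that $T_\nu f\to f$ a.e.\ for all compactly supported $f\in L^p$. Let $h(z,w)=Q(z,w)e^{ic\,\omega(z,w)}$, where $Q$ is a polynomial and $c\in\R$. Then, for all such $f$,
\[
\int T_\nu(z,w)h(z,w)f(w)\,dw\to Q(z,z)f(z)\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Let $B=\B(\rho)$ be any ball containing the support of $f$. Expand $h(z,w)=\sum_{\gamma\in\N_0^n}h_\gamma(z)w^\gamma$. Then $\sum_\gamma|h_\gamma(z)|(2\rho)^{|\gamma|}<\infty$, and for $z\in B$ the integral equals $\sum_\gamma h_\gamma(z)T_\nu(w^\gamma f)(z)$.

By \eqref{nik}, $|\{z\in B':T_*(w^\gamma f)>(2\rho)^{|\gamma|}\}|=O(2^{-|\gamma|})$. The Borel--Cantelli lemma shows that $\sum_\gamma|h_\gamma|T_*(w^\gamma f)<\infty$ a.e.\ on $B'$, and hence a.e.\ on $B$. So we may pass to the limit term by term. The limit is $h(z,z)f(z)=Q(z,z)f(z)$.
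\end{proof}

\subsection{Proof of Theorem \ref{thm:equiv}}
Denote the two statements by $(a)_\delta$ and $(b)_\delta$. By the consistency of Riesz means, each remains true when $\delta$ increases.

Assume $(b)_{\delta+1}$, and let $f\in L^p$ have compact support. Apply Lemma \ref{lem:buch} with $M=2d$. The error is $O(\lambda_N^{-1})$ on bounded sets, and the terms with $m\ge1$ are handled by Lemma \ref{lem:mult}, since $Q_m(0)=0$. For $c\in\{0,1\}$ we obtain
\begin{equation}\label{equi}
\int\big(k_N-c_NK_{\lambda_N}^\delta\big)(z-w)\,e^{ic\,\omega(z,w)}f(w)\,dw\to0\quad\text{a.e.}
\end{equation}

\emph{$(b)_\delta$ implies $(a)_\delta$.} Take $c=1$ in \eqref{equi}. Lemma \ref{lem:mult} for $S_t^\delta$, with $h=e^{i\omega}$, then gives $C_N^\delta f\to f$ a.e.

\emph{$(a)_\delta$ implies $(b)_\delta$.} Statement $(b)$ is true for all orders greater than $(n-1)/2$. By downward induction along the orders $\delta+m$, $m\in\N_0$, we may therefore assume $(b)_{\delta+1}$. Lemma \ref{lem:mult} for $C_N^\delta$, with $h=e^{-i\omega}$, shows that $k_N*f\to f$ a.e. So \eqref{equi} with $c=0$ gives $S_{\lambda_N}^\delta f(z)\to f(z)$ for a.e.\ $z$.

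Fix such a $z$. We pass from $\lambda_N$ to all $t$ by a sampling argument with Peetre's maximal function. By the formula for $K_t^\delta$, the function $G(t)=S_t^\delta f(z)-f(z)$ extends to an even function on $\R$ which is $O((1+|t|)^n)$. Its Fourier transform has compact support, because $\widehat{b_a}$ and $f$ do. Thus $G'=G*\phi$ for a Schwartz function $\phi$. Put
\[
G^\sharp(t)=\sup_s|G(s)|(1+|t-s|)^{-n}<\infty .
\]
Then $|G'(s)|\le C_GG^\sharp(t)(1+|t-s|)^n$ for all $s,t$.

Let $0<\ep<1$. Since $\lambda_{N+1}-\lambda_N\to0$, there is $s_0$ such that every real number is within $\ep$ of $Z=[-s_0,s_0]\cup\{\pm\lambda_N:N\in\N_0\}$. By the mean value theorem,
\[
G^\sharp(t)\le2^n\sup_{s\in Z}|G(s)|(1+|t-s|)^{-n}+2^nC_G\,\ep\,G^\sharp(t).
\]
For small $\ep$ the last term can be absorbed. The supremum tends to $0$ as $t\to\infty$, because $G(\pm\lambda_N)\to0$. Hence $G(t)\to0$, which is $(b)_\delta$.

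Finally, let $\delta=0$ and $2\le p<p_d$. Split $f\in L^p$ into its parts inside and outside $\B(2^{l+2})$. Proposition \ref{prop:loc} shows that $(a)_0$ gives convergence a.e.\ on $\B(2^l)$ for every $l$, which is \eqref{ae}. The converse is trivial. \qed

\section{The range $p<2$: Proof of Theorem \ref{thm:low}}\label{sec:low}

\subsection*{Necessity part}
If \eqref{ae} holds, so does $(b)$ of Theorem \ref{thm:equiv}. Then \eqref{nik} holds for $T_*g=\sup_t|S_t^\delta g|$ on a set $B'$ of positive measure. Apply it to $g((\cdot-z_0)/\rho)$, where $g\in C_c$ and $z_0$ is a density point of $B'$, and let $\rho\to0$. Since $T_*$ commutes with translations and dilations, we find that it is of weak type $(p,p)$ on $\R^n$. Tao's example \cite{Ta} now forces $\delta\ge(2n-1)/(2p)-n/2$. If $\delta=0$, interpolation with $L^2$ would contradict Fefferman's theorem \cite{Fe} that the ball multiplier is unbounded on $L^q$ for $q\neq2$.

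\subsection*{Sufficiency part}
Put $\kappa=1/p-1/2$. We assume that either $\delta>(2d-1)\kappa$, or $d=1$, $\kappa\le1/26$ and $\delta>0$. For compactly supported $f$, convergence follows from Theorem \ref{thm:equiv} and the theorems of Stein and Li--Wu quoted in the introduction. So it suffices to fix $l$ and show that $C_N^\delta f\to0$ a.e.\ on $\B(2^l)$ when $f\in L^p$ vanishes on $\B(2^{l+2})$. Constants may now depend on $l$.

We use the notation of Section \ref{sec:far}. For large dyadic $\Lambda$ and $j\ge l+3$ define
\[
W_{\Lambda,j}\,g=\sup_{\Lambda\le\lambda_N<2\Lambda}|C_N^\delta(\chi_{\mathbb A_j}g)| ,
\]
and let $\|W_{\Lambda,j}\|_p$ be its norm from $L^p$ to $L^1(\B(2^l))$. By \eqref{tail} with $t=2\Lambda$, the annuli with $R_j\ge12\Lambda$ contribute $o(1)$ as $\Lambda\to\infty$. Hence it is enough to prove that, for some $\ep>0$,
\begin{equation}\label{goal}
\|W_{\Lambda,j}\|_p\lesssim\Lambda^{-\ep}\qquad\text{whenever } R:=R_j<12\Lambda .
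\end{equation}
Indeed, this is summable in $j$ and $\Lambda$. In what follows we interpolate by linearizing the supremum and applying the Riesz--Thorin theorem.

\emph{The $L^2$ bound.} We use Ingham's device for comparing Ces\`aro and Riesz means (see \cite[\S5.16]{Ha}). There are finitely many $s_\nu\in(0,1)$ and $\gamma_\nu\in\R$ with
\[
A_k^\delta=\sum_\nu\gamma_\nu(k+s_\nu)^\delta+O((1+k)^{-2}),\qquad k\in\N_0 .
\]
To find them, match the coefficients of $k^{\delta-m}$, $0\le m\le\delta+2$, by solving a Vandermonde system. (If $\delta$ is an integer, the coefficients with $m>\delta$ vanish on both sides.) With $t_\nu^2=2N+2s_\nu+d$, it follows that
\[
|C_N^\delta g|\lesssim\sum_\nu|S_{t_\nu}^\delta(\CL)g|+\Lambda^{-2\delta}\sup_\mu|\CP_\mu g| .
\]
Since $|\CP_\mu g|\le R^{-1/2}\mathfrak G_Rg$, Lemma \ref{lem:pt} gives
\begin{equation}\label{w2}
\|W_{\Lambda,j}\|_2\lesssim\Lambda^{-\delta}R^{-1/2}.
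\end{equation}

\emph{The $L^1$ bound.} Let $\mathcal L_N^a$ denote the $L^2(0,\infty)$-normalized Laguerre function. Then
\[
|k_N(\zeta)|\sim\Lambda^{d-\delta}|\zeta|^{-d-\delta}|\mathcal L_N^a(|\zeta|^2/2)| .
\]
By \cite[Lemma 1.5.3]{Th}, the last factor is $O((\Lambda|\zeta|)^{-1/2})$ for $1\le|\zeta|\le\Lambda$, and $O(1)$ for $|\zeta|>\Lambda$. In both cases $|k_N(\zeta)|\lesssim\Lambda^{d-1/2-\delta}R^{-1/2}$ when $R\le|\zeta|\le5R$. So $\|W_{\Lambda,j}\|_1$ obeys the same bound. Interpolation with \eqref{w2} yields
\begin{equation}\label{wp}
\|W_{\Lambda,j}\|_p\lesssim\Lambda^{(2d-1)\kappa-\delta}R^{-1/2}.
\end{equation}
This proves \eqref{goal} if $\delta>(2d-1)\kappa$.

\emph{The planar case.} Let $d=1$, $\kappa\le1/26$ and $\delta>0$. If $R\ge\Lambda^{1/13}$, then \eqref{goal} follows from \eqref{wp}. So assume $R<\Lambda^{1/13}$.

Apply Lemma \ref{lem:buch} with $M=3$ and $R\le|\zeta|\le5R$. The error is $O(\Lambda^{-2}R^{12})$. Since $|b_\nu(y)|\lesssim y^{-\nu-1/2}$, the term of index $m\ge1$ is $O(\Lambda^{1/2}R^{-3/2}(R^3/\Lambda)^m)$. Therefore
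\[
k_N(\zeta)=c_NK_{\lambda_N}^\delta(\zeta)+O(1).
\]
By H\"older's inequality, the $O(1)$ term contributes $O(R^{4/5})$ to $\|W_{\Lambda,j}\|_{5/3}$.

For the main term, cover $\mathbb A_j$ by $O(R^2)$ disjoint unit squares $I$ with centers $w_I$. For $w\in I$ write
\[
e^{i\omega(z,w)}=e^{i\omega(z,w_I)}\sum_\gamma h_\gamma(z)(w-w_I)^\gamma,\qquad\sum_\gamma\sup_{\B(2^l)}|h_\gamma|\lesssim1 .
\]
The Li--Wu estimate $\|\sup_t|S_t^\delta g|\|_{5/3}\lesssim\|g\|_{5/3}$, applied to each term, gives
\[
\Big\|\sup_t\Big|\int_IK_t^\delta(z-w)e^{i\omega(z,w)}g(w)\,dw\Big|\,\Big\|_{L^1(\B(2^l))}\lesssim\|g\|_{L^{5/3}(I)} .
\]
Summing over $I$ by H\"older's inequality, we conclude that $\|W_{\Lambda,j}\|_{5/3}\lesssim R^{4/5}$.

Now $1/p=(1-\vartheta)/2+3\vartheta/5$ with $\vartheta=10\kappa\le5/13$. Interpolation with \eqref{w2} gives
\[
\|W_{\Lambda,j}\|_p\lesssim\Lambda^{-(1-\vartheta)\delta}R^{\frac{13}{10}\vartheta-\frac12}\le\Lambda^{-8\delta/13}.
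\]
This is \eqref{goal}, and the proof of Theorem \ref{thm:low} is complete. \qed

\end{document}
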